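\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\fdim}{\dim^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The disproof of the product conjecture for fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1982 Kelly and Trotter conjectured that the dimension of a product of two
finite posets falls short of the sum of their dimensions by at most $2$. In
2026 Dong and Wang refuted this, using posets whose fractional dimension is at
most $3$. We show that the inequality also fails for fractional dimension, and
that the trivial lower bound is sharp up to an additive constant: there are
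posets $P$ of height $2$ and arbitrarily large fractional dimension such that
$\fdim(P\times Q)<\max\{\fdim(P),\fdim(Q)\}+5$ for every finite poset $Q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dimension of posets}
All posets in this paper are finite and nonempty, and $[n]=\{1,\ldots,n\}$. A
linear extension $L$ of a poset $P$ \emph{reverses} the ordered pair $(p,p')$ if
$p'<p$ in $L$. The \emph{dimension} $\dim(P)$, defined by Dushnik and Miller
\cite{Dus-Mil-41}, is the least size of a nonempty family of linear extensions
in which every pair with $p\nleq p'$ is reversed at least once.

The \emph{product} $P\times Q$ consists of the pairs $(p,q)$ with $p\in P$ and
$q\in Q$, ordered coordinatewise. It is easy to see that
\begin{equation}\label{eq:trivial}
\max\{\dim(P),\dim(Q)\}\leq\dim(P\times Q)\leq\dim(P)+\dim(Q).
\end{equation}
Baker \cite{Bak-61} proved that the upper bound is attained when each factor has
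distinct least and greatest elements. Kelly and Trotter expected that it is
always nearly attained. We refer to this as the \emph{Product Conjecture}.

\begin{conjecture}[\cite{Kel-Tro-82}, Problem 1.4]\label{conj:product}
For all posets $P$ and $Q$,
\[
\dim(P\times Q)\geq\dim(P)+\dim(Q)-2.
\]
\end{conjecture}

In 1985 Trotter \cite{Tro-85} showed that a loss of $2$ does occur. In the same
paper he proposed the opposite conjecture, that the lower bound in
(\ref{eq:trivial}) can be attained by factors of any two prescribed dimensions.
The problem was studied further by Reuter \cite{Reu-89}, by Felsner, M\"utze and
Wittmann \cite{Fel-Mut-Wit-25}, and by Bergman \cite{Ber-26}. In 2026 Dong and
Wang proved Conjecture~\ref{conj:product} for two factors of dimension $3$
\cite{Don-Wan-26a}, and then disproved it in general \cite{Don-Wan-26b}. They
showed that if $P$ is the incidence poset of a complete graph, then
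$\dim(P\times P)\leq c\dim(P)+O(1)$, where $c=1+2/\log_2 6\approx1.77$.

\subsection{Fractional dimension}
An \emph{f-realizer} of $P$ is a formal sum $\sum c_iL_i$ of linear extensions,
with $c_i\geq0$ and $\sum c_i\geq1$, such that whenever $p\nleq p'$, the
extensions that reverse $(p,p')$ have coefficients adding up to at least $1$.
Its \emph{weight} is $\sum c_i$. The least possible weight is the
\emph{fractional dimension} $\fdim(P)$ of Brightwell and Scheinerman
\cite{Bri-Sch-92}. Equivalently, $\fdim(P)$ is the least $\alpha\geq1$ for which
some random linear extension reverses each pair $p\nleq p'$ with probability at
least $1/\alpha$. We have $\fdim(P)\leq\dim(P)$, and the bounds
(\ref{eq:trivial}) remain valid for $\fdim$.

Fractional parameters often obey inequalities that are hard or false for their
integer counterparts. Bir\'o, Hamburger and P\'or \cite{Bir-Ham-Por-14} proved
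the Removable Pair Conjecture for fractional dimension. Zhu \cite{Zhu-11} proved
Hedetniemi's conjecture on graph products for the fractional chromatic number,
although the original conjecture is false \cite{Shi-19}. So it is natural to
hope that
\begin{equation}\label{eq:fractional}
\fdim(P\times Q)\geq\fdim(P)+\fdim(Q)-C
\end{equation}
holds with $C=2$, or at least with some absolute constant $C$. The examples of
Dong and Wang leave this possible. In each of them one factor is the incidence
poset of a complete graph. Such a poset has fractional dimension at most $3$, as
a random ordering of the vertices shows, so (\ref{eq:fractional}) holds for
these examples with $C=3$.

We will show that (\ref{eq:fractional}) is false for every $C$, and that
Trotter's opposite conjecture is correct for fractional dimension up to an
additive constant. More precisely, for every $\varepsilon>0$ we construct posets
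$P$ of height $2$ and arbitrarily large fractional dimension such that
\[
\fdim(P\times Q)\leq\max\{\fdim(P),\fdim(Q)\}+4+\varepsilon
\]
for \emph{all} posets $Q$. In particular,
$\fdim(P\times P)\leq\fdim(P)+4+\varepsilon$. When $\fdim(Q)$ is much smaller
than $\fdim(P)$, the term $4$ can be omitted. The full statement is
Theorem~\ref{thm:main}.

\subsection{Ties}
An order preserving map $g$ from $P$ to a chain \emph{ties} a pair $p\leq p'$ if
$g(p)=g(p')$. If we sort $P\times Q$ by $g$, then the ties may be broken by a
linear extension of $Q$, so one order does work for both factors. This idea
underlies Reuter's covering property \cite{Reu-89} and the upper bounds in
\cite{Ber-26,Don-Wan-26b,Fel-Mut-Wit-25}. Lemma~\ref{lemma:ties} below is a
fractional form of it.

The difficulty is to have many ties while keeping the fractional dimension
large. We do this in two steps. First we show that a function on a
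high-dimensional grid that is monotone along moves changing few coordinates is
almost monotone along unit moves changing many. This yields a relation that has
many ties, together with a set of pairs of which only a small fraction can be
reversed at once. Then we turn the relation into a poset in which all the
remaining pairs are easy to reverse. The only outside result needed is
Hoeffding's inequality.

\begin{theorem}[\cite{Hoe-63}]\label{thm:hoeffding}
Let $\delta>0$. Given $M$ independent events, each of probability at most
$\theta$, the probability that more than $(\theta+\delta)M$ of them occur is at
most $e^{-2\delta^2M}$.
\end{theorem}

\section{The existence of a poset with small products}

The first lemma says what we need from our poset.

\begin{lemma}\label{lemma:ties}
Let $\alpha,\tau>0$, and let $g$ be a random order preserving map from $P$ to a
chain such that
\begin{align*}
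\Pr[g(p)>g(p')]&\geq1/\alpha\quad\text{whenever }p\nleq p',\\
\Pr[g(p)=g(p')]&\geq\tau/\alpha\quad\text{whenever }p\leq p'.
\end{align*}
Then every poset $Q$ satisfies
$\fdim(P\times Q)\leq\alpha-\tau+\max\{\tau,\fdim(Q)\}$. If $\fdim(Q)\leq\tau$,
then also
\[
\fdim(P\times Q)\leq\fdim(P)+\frac{\fdim(Q)}{\tau}\bigl(\alpha-\fdim(P)\bigr).
\]
\end{lemma}

\begin{proof}
Let $L$ and $M$ be optimal random linear extensions of $P$ and $Q$, independent
of $g$, and write $L(p)$ and $M(q)$ for the positions of elements in them. Define
three random linear extensions $O_1$, $O_2$, $O_3$ of $P\times Q$ by sorting the
elements $(p,q)$ lexicographically according to
\[
(g(p),M(q),L(p)),\qquad(M(q),L(p)),\qquad(L(p),M(q)),
\]
respectively. Let $(p,q)\nleq(p',q')$. If $p\nleq p'$, then this pair is
reversed in $O_1$ with probability at least $1/\alpha$, and in $O_3$ with
probability at least $1/\fdim(P)$. Otherwise $p\leq p'$ and $q\nleq q'$. Then it
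is reversed in $O_1$ with probability at least $\tau/(\alpha\fdim(Q))$, and in
$O_2$ with probability at least $1/\fdim(Q)$.

Identify each $O_i$ with its distribution, which is a formal sum of weight $1$.
It follows that $\alpha O_1+\max\{0,\fdim(Q)-\tau\}O_2$ is an f-realizer of
$P\times Q$. If $s=\fdim(Q)/\tau\leq1$, then so is
$s\alpha O_1+(1-s)\fdim(P)O_3$. Their weights are the two stated bounds.
\end{proof}

For $x\in\ZZ^N$ we denote the $v$th coordinate by $x(v)$. We write $x\leq_ky$ if
$x(v)\leq y(v)$ for all $v$, with strict inequality for at most $k$ coordinates.
There is no restriction on the size of the differences. Let $e_v$ be the $v$th
unit vector, and let $\one_J=\sum_{v\in J}e_v$ for $J\subseteq[N]$. Finally, let
$\xi_J=\one_I$, where $I$ is a uniformly random subset of $J$.

\begin{lemma}\label{lemma:sets}
Let $1\leq k\leq N$ be integers, and let $S,T\subseteq\ZZ^N$ be finite sets such
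that no $x\in S$ and $y\in T$ satisfy $x\leq_ky$. Then for every
$J\subseteq[N]$,
\[
\sum_{x\in S}\Pr[x+\xi_J\in T]\leq e^{-k^2/(10N)}\sqrt{|S||T|}.
\]
\end{lemma}

\begin{proof}
For $z\in\ZZ^N$, let $d(z)$ be the least $j\in\{0,\ldots,k\}$ such that
$x\leq_jz$ for some $x\in S$, and let $d(z)=k$ if there is no such $j$. Then
$d=0$ on $S$, $d=k$ on $T$, and
\begin{equation}\label{eq:lipschitz}
d(z+te_v)\leq d(z)+1\quad\text{for all $z$, all $v$, and all integers }t\geq0.
\end{equation}
Let $\gamma=k/(5N)$, and define operators $A_v$ on $\ell^2(\ZZ^N)$ by
\[
(A_vf)(z)=\frac12\left(f(z)+e^{\gamma(d(z+e_v)-d(z))}f(z+e_v)\right).
\]

We claim that $\|A_v\|^2\leq1+5\gamma^2$. The operator $A_v$ has nonnegative
entries, and it acts separately on the lines parallel to $e_v$. So it suffices
to consider a function $f\geq0$ on one such line, which we identify with $\ZZ$.
Let $u(t)=d(t)-\min_{t'\leq t}d(t')$. By (\ref{eq:lipschitz}),
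$u(t)\in\{0,1\}$. The minimum does not increase with $t$, so
$d(t+1)-d(t)\leq u(t+1)-u(t)$. Put
\[
F(t)=e^{\gamma u(t)}f(t),\qquad w(t)=e^{-2\gamma u(t)},\qquad
\Delta(t)=\frac{F(t+1)-F(t)}{2}.
\]
Then $f^2=wF^2$ and $(A_vf)^2\leq w(F+\Delta)^2$ pointwise. Since
$\sum F(t+1)^2=\sum F(t)^2$, we also have $\sum(2F\Delta+2\Delta^2)=0$.
Subtracting this sum and using $w\leq1$, we get
\begin{align*}
\|A_vf\|^2-\|f\|^2&\leq\sum w(2F\Delta+\Delta^2)
\leq\sum\bigl(2(w-1)F\Delta-\Delta^2\bigr)\\
&\leq\sum(1-w)^2F^2\leq(e^\gamma-e^{-\gamma})^2\|f\|^2.
\end{align*}
As $\gamma\leq1/5$, we have $(e^\gamma-e^{-\gamma})^2\leq5\gamma^2$, and the
claim follows.

Let $A=\prod_{v\in J}A_v$, so that $\|A\|\leq e^{5\gamma^2N/2}$. The exponents
telescope, and $(Af)(z)$ is the expected value of
$e^{\gamma(d(z+\xi_J)-d(z))}f(z+\xi_J)$. Hence the indicator functions $\chi_S$
and $\chi_T$ satisfy
\[
e^{\gamma k}\sum_{x\in S}\Pr[x+\xi_J\in T]=\langle\chi_S,A\chi_T\rangle
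\leq e^{5\gamma^2N/2}\sqrt{|S||T|}.
\]
Since $5\gamma^2N/2-\gamma k=-k^2/(10N)$, this proves the lemma.
\end{proof}

Note that conjugating a Markov operator by an exponential weight is the method
of Davies \cite{Dav-93}; see Mathieu \cite{Mat-06} for Gaussian bounds on
nonreversible walks. In our setting $d$ is controlled in the upward direction
only. This is enough because (\ref{eq:lipschitz}) holds for steps of every
length.

Next we replace the two sets by two functions, and the random step by a fixed
one.

\begin{lemma}\label{lemma:functions}
Let $1\leq k\leq N$ be integers, let $W=\{0,\ldots,N\}^N$, and let
$s=\lceil\log_2(2|W|)\rceil$. Suppose that $\Phi,\Psi\colon W\to\RR$ satisfy
$\Phi(x)\leq\Psi(y)$ whenever $x\leq_{2k}y$. Then for every $J\subseteq[N]$,
there are at most $2s|W|e^{-k^2/(10N)}$ points $x\in W$ such that
$x+\one_J\in W$ and $\Phi(x)>\Psi(x+\one_J)$.
\end{lemma}

\begin{proof}
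First let $\phi,\psi\colon W\to\RR$ be any functions with $\phi(x)\leq\psi(y)$
whenever $x\leq_ky$. We claim that
\begin{equation}\label{eq:random}
\sum_{x\in W}\Pr[x+\xi_J\in W\text{ and }\phi(x)>\psi(x+\xi_J)]
\leq s|W|e^{-k^2/(10N)}.
\end{equation}
List the $2|W|$ entries $\phi(x)$ and $\psi(y)$ in increasing order, putting the
entries of $\phi$ first among equal values. Number the positions in the list by
binary strings of length $s$, in increasing order. For a string $\sigma$ of
length less than $s$, let $T_\sigma$ be the set of $y$ for which the position of
$\psi(y)$ begins with $\sigma0$, and let $S_\sigma$ be the set of $x$ for which
the position of $\phi(x)$ begins with $\sigma1$. The sets
$S_\sigma\times T_\sigma$ partition the pairs $(x,y)$ with $\phi(x)>\psi(y)$, so
Lemma~\ref{lemma:sets} applies to each of them. Summing over the strings of any
one length, we have
$\sum\sqrt{|S_\sigma||T_\sigma|}\leq\frac12\sum(|S_\sigma|+|T_\sigma|)\leq|W|$.
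There are $s$ lengths, so (\ref{eq:random}) follows.

For $z\in W$ let $\Theta(z)=\max\{\Phi(x):x\in W,\ x\leq_kz\}$. Since
$x\leq_kz\leq_ky$ implies $x\leq_{2k}y$, inequality (\ref{eq:random}) applies to
both $(\Phi,\Theta)$ and $(\Theta,\Psi)$. Let $x$ be one of the points to be
counted. For every $I\subseteq J$, the point $z=x+\one_I$ lies in $W$, and
\[
\Phi(x)>\Theta(x+\one_I)\qquad\text{or}\qquad
\Theta(z)>\Psi(z+\one_{J\setminus I}).
\]
For a fixed $I$ the map $x\mapsto z$ is injective. If $I$ is a uniformly random
subset of $J$, then so is $J\setminus I$. Averaging over $I$ and using
(\ref{eq:random}) twice completes the proof.
\end{proof}

\begin{lemma}\label{lemma:relations}
Let $n\geq2$ be an integer, and let $0<\delta<1$. There are an integer $N$, a
finite set $W\subseteq\ZZ^N$, and disjoint nonempty sets
$R,H\subseteq W\times W$ with the following properties.
\begin{enumerate}
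\item[(a)] The relation $R$ is reflexive, and $x\leq_{\delta N}y$ for all
$(x,y)\in R$.
\item[(b)] If $(x,y)\in H$, then $x(v)>y(v)$ for exactly $N/n$ coordinates $v$.
\item[(c)] If $\Phi,\Psi\colon W\to\RR$ satisfy $\Phi(x)\leq\Psi(y)$ for all
$(x,y)\in R$, then $\Phi(x)>\Psi(y)$ for at most $(1/n+\delta)|H|$ pairs
$(x,y)\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a large multiple of $n$, and partition $[N]$ into sets
$I_1,\ldots,I_n$ of equal size. Let $k=\lfloor\delta N/2\rfloor$, let $W$ and $s$
be as in Lemma~\ref{lemma:functions}, and let $R$ be the relation $\leq_{2k}$ on
$W$. For $z\in W_0=\{0,\ldots,N-1\}^N$ and $i\in[n]$, define
\[
x_{z,i}=z+\one_{I_i},\qquad y_{z,i}=z+\one_{[N]\setminus I_i}.
\]
Let $H$ consist of the $n|W_0|$ distinct pairs $(x_{z,i},y_{z,i})$. Properties
(a) and (b) are immediate, and they show that $R\cap H=\emptyset$.

Let $\Phi$ and $\Psi$ be as in (c). Call $z\in W_0$ \emph{bad} if
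$\Phi(x_{z,i})>\Psi(y_{z,j})$ for some $i\neq j$. For $i\neq j$ we have
$y_{z,j}=x_{z,i}+\one_J$ with $J=[N]\setminus(I_i\cup I_j)$. So by
Lemma~\ref{lemma:functions}, there are at most $2n^2s|W|e^{-k^2/(10N)}$ bad
points. Since $|W|\leq e|W_0|$ and $s=O(N\log N)$, this number is at most
$\delta|W_0|$ when $N$ is large enough.

If $z$ is not bad, then $\Phi(x_{z,i})>\Psi(y_{z,i})$ for at most one index $i$.
Indeed, two such indices $i$ and $j$ would give
\[
\Psi(y_{z,i})<\Phi(x_{z,i})\leq\Psi(y_{z,j})<\Phi(x_{z,j})\leq\Psi(y_{z,i}).
\]
So the number of pairs in (c) is at most $|W_0|+n\delta|W_0|=(1/n+\delta)|H|$.
\end{proof}

From now on $n\geq5$, and $N$, $W$, $R$, $H$ are given by
Lemma~\ref{lemma:relations} for $n$ and $\delta$. The lemma says nothing about
the pairs outside $R\cup H$, and some of them are hard to reverse. The following
construction removes this obstacle. It places copies of the pairs of $R$ along
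the lines of a product set, in the spirit of the partite construction of
Ne\v{s}et\v{r}il and R\"odl \cite{Nes-Rod-89}.

We call the elements of $R$ \emph{cells}; the cell $(x,y)$ lies in \emph{row}
$x$ and \emph{column} $y$. For a positive integer $K$, a \emph{table} is a
function from $R$ to $[K]$. Let $\Lambda=[K]^R$ be the set of all tables.

\begin{definition}
A \emph{labeling} assigns a pair $(x_\lambda,y_\lambda)\in H$ to every table
$\lambda$. The \emph{poset of the labeling} has two elements $a_\lambda$ and
$b_\lambda$ for every $\lambda\in\Lambda$. We set $a_\lambda<b_\mu$ if
$(x_\lambda,y_\mu)$ is a cell and the tables $\lambda$ and $\mu$ agree in all
other cells. There are no further comparabilities.
\end{definition}

Since $R\cap H=\emptyset$, the elements $a_\lambda$ and $b_\lambda$ are
incomparable for every $\lambda$.

\begin{lemma}\label{lemma:lower}
If $K$ is large enough, then there is a labeling whose poset $P$ satisfies
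$\fdim(P)\geq n-2\delta n^2$.
\end{lemma}

\begin{proof}
For a table $\lambda$ and a cell $(x,y)$, the \emph{line} $\ell(\lambda,x,y)$ is
the set of the $K$ tables that agree with $\lambda$ in all cells other than
$(x,y)$. For $K\geq2$ there are $|R||\Lambda|/K$ lines. A \emph{threshold
function} is a map $t$ from the set of lines to $\{0,\ldots,2|\Lambda|\}$. Given
$t$ and $\lambda$, define functions on $W$ by
\[
\Phi_{t,\lambda}(x)=\min_{y:(x,y)\in R}t(\ell(\lambda,x,y)),\qquad
\Psi_{t,\lambda}(y)=\max_{x:(x,y)\in R}t(\ell(\lambda,x,y)).
\]
They are well defined because $R$ is reflexive, and they do not depend on the
labeling. Clearly $\Phi_{t,\lambda}(x)\leq\Psi_{t,\lambda}(y)$ for all
$(x,y)\in R$. Say that $t$ \emph{marks} $\lambda$ if
$\Phi_{t,\lambda}(x_\lambda)>\Psi_{t,\lambda}(y_\lambda)$.

Choose the labels independently and uniformly from $H$. A fixed $t$ marks the
tables independently, and by (c) it marks each with probability at most
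$1/n+\delta$. By Theorem~\ref{thm:hoeffding}, the probability that some threshold
function marks more than $(1/n+2\delta)|\Lambda|$ tables is at most
\[
(2|\Lambda|+1)^{|R||\Lambda|/K}e^{-2\delta^2|\Lambda|}
=\exp\left(|\Lambda|\left(\frac{|R|\ln(2K^{|R|}+1)}{K}-2\delta^2\right)\right).
\]
This is less than $1$ for large $K$. Fix a labeling for which every threshold
function marks at most $(1/n+2\delta)|\Lambda|$ tables, and let $P$ be its poset.

Let $L$ be a linear extension of $P$, with positions $1,\ldots,2|\Lambda|$. For a
line $\ell=\ell(\lambda,x,y)$, let $t(\ell)$ be the largest position of an
element $a_\mu$ with $\mu\in\ell$ and $x_\mu=x$, or $0$ if there is no such
element. If $x=x_\lambda$, then $a_\lambda$ is one of these elements. If
$y=y_\lambda$, then all of them are below $b_\lambda$ in $P$. Therefore
\[
L(a_\lambda)\leq\Phi_{t,\lambda}(x_\lambda)\qquad\text{and}\qquad
\Psi_{t,\lambda}(y_\lambda)<L(b_\lambda)
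\]
for every $\lambda$. So if $L$ reverses $(a_\lambda,b_\lambda)$, then $t$ marks
$\lambda$.

Thus every linear extension reverses at most $(1/n+2\delta)|\Lambda|$ of the
$|\Lambda|$ incomparable pairs $(a_\lambda,b_\lambda)$. Every f-realizer
therefore has weight at least $1/(1/n+2\delta)\geq n-2\delta n^2$.
\end{proof}

\begin{lemma}\label{lemma:upper}
The poset $P$ of any labeling has a random map $g$ as in Lemma~\ref{lemma:ties},
with $\alpha=n^2/(n-4)$ and $\tau=(1-\delta)n$.
\end{lemma}

\begin{proof}
Let $\beta=4/n$, so that
\[
\frac1\alpha=\frac{1-\beta}{n}=\frac{\beta(1-\beta)}{4},\qquad
\frac\tau\alpha=(1-\beta)(1-\delta).
\]
Form a random set $Z\subseteq W$ by including each point independently with
probability $\beta$, and toss a fair coin. On heads, let $E$ be the set of cells
whose row is in $Z$. On tails, let $E$ be the set of cells whose column is in
$Z$. Give $[K]^E$ a uniformly random linear order, and add a least element
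$-\infty$ and a greatest element $+\infty$. Define $w(a_\lambda)$ and
$w(b_\lambda)$ to be the restriction $\lambda|_E$, with two exceptions:
\begin{align*}
w(a_\lambda)&=-\infty\quad\text{if the coin shows heads and }x_\lambda\in Z,\\
w(b_\lambda)&=+\infty\quad\text{if the coin shows tails and }y_\lambda\in Z.
\end{align*}
Independently of all this, choose $v\in[N]$ uniformly, and let
\[
g(a_\lambda)=(w(a_\lambda),x_\lambda(v)),\qquad
g(b_\lambda)=(w(b_\lambda),y_\lambda(v)).
\]
The values of $g$ are compared lexicographically.

Suppose that $a_\lambda<b_\mu$ or $\lambda=\mu$. Then $\lambda$ and $\mu$ agree
outside row $x_\lambda$, and they also agree outside column $y_\mu$. With
probability $\beta$, an exception applies to $a_\lambda$ or to $b_\mu$, and then
$w(a_\lambda)<w(b_\mu)$. Otherwise $w(a_\lambda)=w(b_\mu)$. Together with (a),
this shows that $g$ is order preserving, and that it ties each comparable pair
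with probability at least $(1-\beta)(1-\delta)$. Together with (b), it shows that
$g(a_\lambda)>g(b_\lambda)$ with probability $(1-\beta)/n$. Also,
$g(b_\lambda)>g(a_\lambda)$ with probability at least $\beta\geq1/\alpha$.

We are left with the pairs $p\nleq p'$ where $p\in\{a_\lambda,b_\lambda\}$,
$p'\in\{a_\mu,b_\mu\}$, and $\lambda\neq\mu$. We have $g(p)>g(p')$ whenever
\begin{equation}\label{eq:event}
\lambda|_E>\mu|_E,\qquad w(p)\neq-\infty,\qquad w(p')\neq+\infty.
\end{equation}
Let $(x,y)$ be a cell in which $\lambda$ and $\mu$ differ. Given any outcome of
the coin and of $Z$ for which $(x,y)\in E$, the first condition in
(\ref{eq:event}) has probability $1/2$.

If $p=b_\lambda$, we consider the event that the coin shows heads and $x\in Z$.
If $p'=a_\mu$, we consider the event that it shows tails and $y\in Z$. In both
cases the other two conditions hold on this event, so (\ref{eq:event}) has
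probability at least $\beta/4$.

Finally, let $p=a_\lambda$ and $p'=b_\mu$. Since $a_\lambda\nleq b_\mu$, we can
choose the cell $(x,y)$ different from $(x_\lambda,y_\mu)$. If $x\neq x_\lambda$,
we consider the event that the coin shows heads, $x\in Z$, and
$x_\lambda\notin Z$. Otherwise $y\neq y_\mu$, and we consider the event that it
shows tails, $y\in Z$, and $y_\mu\notin Z$. In both cases (\ref{eq:event}) has
probability at least $\beta(1-\beta)/4$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $m\geq1$ and $\varepsilon>0$ there is a poset $P$ of height $2$ with
$\fdim(P)\geq m$ such that every poset $Q$ satisfies
\[
\fdim(P\times Q)\leq\max\{\fdim(P),\fdim(Q)\}+4+\varepsilon.
\]
Moreover, if $\fdim(Q)\leq m$, then $\fdim(P\times Q)\leq\fdim(P)+\varepsilon$.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\leq1$. Let $\eta=\varepsilon/3$, and choose an
integer $n\geq5$ with $16/(n-4)\leq\eta$ and $n-1\geq5m/\varepsilon$. Let
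$\delta=\eta/(2n^2)$, let $P$ be the poset from Lemma~\ref{lemma:lower}, and let
$\alpha$ and $\tau$ be as in Lemma~\ref{lemma:upper}. Then
\[
\fdim(P)\geq n-\eta,\qquad n-\eta\leq\tau\leq n,\qquad
\alpha=n+4+\frac{16}{n-4}\leq n+4+\eta.
\]
In particular $\fdim(P)\geq m$. Since $\fdim(P)>2$, the poset $P$ is not an
antichain, so it has height $2$.

We have $\alpha-\tau\leq4+2\eta$ and $\tau\leq\fdim(P)+\eta$, so the first bound
of Lemma~\ref{lemma:ties} gives
\[
\fdim(P\times Q)\leq\max\{\fdim(P),\fdim(Q)\}+4+3\eta.
\]
If $\fdim(Q)\leq m$, then $\fdim(Q)\leq\tau$. Since $\alpha-\fdim(P)\leq5$, the
second bound gives
\[
\fdim(P\times Q)\leq\fdim(P)+\frac{5m}{n-1}\leq\fdim(P)+\varepsilon.\qedhere
\]
\end{proof}

Note that Lemma~\ref{lemma:ties}, applied with a one-element poset $Q$, gives
$\fdim(P)\leq\alpha$. So $\fdim(P)$ can be placed within $5$ of any sufficiently
large integer $n$. To refute (\ref{eq:fractional}) with $C=2$, it is enough to
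take $n=10$. As $\delta\to0$, the lemmas then give $\fdim(P)\geq10-o(1)$ and
$\fdim(P\times P)\leq\fdim(P)+20/3+o(1)$.

Also note that the constant $4$ in Theorem~\ref{thm:main} cannot be replaced by a
number less than $1$. The lattice $B_k$ of all subsets of $[k]$ has fractional
dimension $k$, because it is a product of $k$ chains and no linear extension
reverses two of the pairs $(\{i\},[k]\setminus\{i\})$. If $P$ is not an
antichain, then $P\times B_k$ contains $B_{k+1}$, so $\fdim(P\times B_k)\geq k+1$
for all $k$. We do not know the best constant between $1$ and $4$, nor whether
$\fdim(P\times P)-\fdim(P)$ can tend to $0$ as $\fdim(P)$ tends to infinity.

\end{document}
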